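\documentclass{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Visit}{\text{\sc Visit}}

\begin{document}

\title{A Short Proof of the Tamo--Barg--Frolov Bounds\\ on Locally Recoverable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code has locality $r$ and availability $t$ if each of its symbols is determined by each of $t$ disjoint sets of at most $r$ other symbols. Tamo, Barg and Frolov proved upper bounds on the rate and the minimum distance of such codes. We give a short proof of both bounds for arbitrary codes, linear or not, and all $r$ and $t$. It rests on one pigeonhole lemma about orderings of the coordinates. A random ordering gives the bound on the rate, and a depth-first ordering gives the bound on the distance. As a by-product, a third ordering shows that a sharper distance bound of Kruglik and Frolov does not require linearity.
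\end{abstract}

\section{Introduction}
Locally recoverable (LRC) codes allow a storage system to rebuild a lost symbol by reading only a few others \cite{Gop,Pap}. If a symbol can be rebuilt from several disjoint sets, then several users can read it at the same time. This paper is concerned with the cost of this property in rate and in distance.

Let $Q$ be an alphabet of size $q\ge2$, and let $\cC\subseteq Q^n$ be a code of size $q^k$ and minimum distance $d$. No algebraic structure is assumed. A set $\cR\subseteq[n]\setminus\{v\}$ is a {\em recovering set} for the coordinate $v$ if any two codewords that agree on $\cR$ also agree at $v$.

\vspace*{.05in}
\noindent{\sc Definition:} We call $\cC$ an $(n,k,r,t)$ {\em LRC code} if every $v\in[n]$ has $t$ pairwise disjoint recovering sets $\cR_v^1,\dots,\cR_v^t$, each of size at most $r$.

\vspace*{.05in}
We fix these sets once and for all, and ``a recovering set of $v$'' will mean one of them. The parameters $k,r,t$ are positive integers. The size of the code enters our proofs only through the inequality $|\cC|>q^{k-1}$, so for a code of any other size one may take $k=\lceil\log_q|\cC|\rceil$.

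The general upper bounds for these codes are given by Theorem~A of Tamo, Barg and Frolov \cite{TBF} (see also \cite{TB}). Our purpose is to give a simpler proof of that theorem. The existence results of \cite{TBF} are independent of it and are not discussed here.

The idea is to read a codeword one symbol at a time. A symbol carries no information if one of its recovering sets has already been read. Whatever the order of reading, the first $n-d+1$ symbols must include at least $k$ that are not of this kind. Each bound then follows from a suitable choice of the order. The proofs use no outside results.

\section{An Overview of the Bounds and Their Proofs}

\subsection{Known results}
For $t=1$ one has $k/n\le r/(r+1)$ and $d\le n-k-\lceil k/r\rceil+2$; see \cite{Gop,Pap}, and \cite{FY} for nonlinear codes. Distance bounds for several recovering sets were given in \cite{WZ,Raw}. The two bounds of \cite{TBF} are stated in Theorem~A below.

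In \cite{TBF} these two bounds are proved separately. For the rate, a random permutation is used to color the vertices of an edge-colored recovery graph. An argument about closed walks shows that the colored vertices can be recovered one after another, and their expected number is found by inclusion--exclusion and a binomial identity. For the distance, an induction on $t$ over subgraphs of the recovery graph produces sets whose closure has a large expansion ratio. These sets are packed greedily within a budget of $k-1$ vertices, and the total is evaluated by an identity for base-$r$ expansions. The treatment of recovering sets of unequal sizes in \cite{BT} follows the same plan.

Sharper results are known for linear codes. Balaji and Kumar \cite{BK} bound the distance through generalized Hamming weights. Kruglik and Frolov \cite{KF} show that for $r,t\ge2$
\begin{equation}\label{eq:kf}
d\le n-k+1-\Big\lfloor\frac{k-2}{r-1}\Big\rfloor .
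\end{equation}
Both arguments work with parity checks and take a bound on the rate as an input, so they do not give Theorem~A in its full generality.

\subsection{Results of this paper}

\vspace*{.05in}
\noindent{\bf Theorem A} (Tamo, Barg and Frolov \cite{TBF}).
{\em For every $(n,k,r,t)$ LRC code,
\begin{equation}\label{eq:rate}
\frac kn\le\frac1{\prod_{j=1}^t\big(1+\frac1{jr}\big)}
\end{equation}
and
\begin{equation}\label{eq:dist}
d\le n-\sum_{i=0}^t\Big\lfloor\frac{k-1}{r^i}\Big\rfloor .
\end{equation}}

The complete proof occupies Sections \ref{sec:rate} and \ref{sec:dfs}.

\vspace*{.05in}
\noindent{\sc Remarks:}

\noindent 1. The use of a random ordering for \eqref{eq:rate} is due to \cite{TB,TBF}. The probability that arises was also computed, again by inclusion--exclusion, in \cite[Theorem~3.1]{DMS}. The same product appears in the Caro--Tuza bound on independent sets in hypergraphs \cite{CT}, and recurrences like the one used below underlie that bound and its extension in \cite{Thi}. Our simplification is that Lemma~\ref{lemma:main} replaces the coloring, the walks and the stepwise recovery, and that the product is obtained one factor at a time.

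\vspace*{.03in}
\noindent 2. The main change is in the proof of \eqref{eq:dist}. From \cite{TBF} we keep the idea that each level of a recursion costs one recovering set. We run this recursion as a single depth-first search, which can be inspected at any moment. Each term of the sum in \eqref{eq:dist} is then obtained by counting vertices on one level of a forest. Closures, expansion ratios, the packing step and base-$r$ expansions are not needed. A similar count by levels is used in \cite{SAK} for codes with hierarchical locality, where the levels are part of the definition of the code.

\vspace*{.05in}
The method also gives the following statement, which we have not found in the literature for nonlinear codes. It is proved in Section~\ref{sec:kf} and plays no part in the proof of Theorem~A.

\vspace*{.05in}
\noindent{\bf Proposition B}.
{\em If $k,r,t\ge2$, then \eqref{eq:kf} holds for every $(n,k,r,t)$ LRC code, linear or not.}

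\section{An Upper Bound on the Rate}\label{sec:rate}

\subsection{Free coordinates}
Suppose that the $n$ coordinates are listed in some order. Call a coordinate $v$ {\em free} if each of its recovering sets contains a coordinate that comes after $v$. The following lemma is a form of the pigeonhole argument behind the Singleton bound; compare \cite{Gop,FY}.

\begin{lemma}\label{lemma:main}
In every ordering of $[n]$ there is a free coordinate $w$ that is preceded by at least $k-1$ free coordinates, and by at most $n-d$ coordinates in all.
\end{lemma}
\begin{IEEEproof}
Let $S$ consist of the first $k-1$ free coordinates, or of all of them if there are fewer. Since $|\cC|>q^{|S|}$, there are two distinct codewords that agree on $S$. Let $w$ be the first coordinate at which they differ. They differ in at least $d$ places, so at most $n-d$ coordinates precede $w$. They also differ somewhere in each recovering set of $w$, necessarily after $w$, so $w$ is free. As $w\notin S$, the set $S$ has $k-1$ elements and all of them precede $w$.
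\end{IEEEproof}

\subsection{Proof of the bound on the rate \eqref{eq:rate}}
Order the coordinates uniformly at random, and put
$$
p_j=\prod_{i=1}^j\frac{ir}{ir+1},\qquad p_0=1 .
$$
By Lemma~\ref{lemma:main} there are always at least $k$ free coordinates. If each coordinate is free with probability at most $p_t$, then taking expectations gives $k\le np_t$, which is \eqref{eq:rate}.

Fix $v$ and any $j$ of its recovering sets. We show by induction on $j$ that, with probability at most $p_j$, each of these sets contains a coordinate after $v$. The case $j=0$ is trivial. For $j\ge1$, consider the last of the at most $jr+1$ coordinates formed by $v$ and the $j$ sets. With probability at least $1/(jr+1)$ it is $v$, and the event fails. Otherwise it is an element $u$ of one of the sets, and the requirement on that set is met. Given $u$, the coordinate $v$ and the elements of the other $j-1$ sets are still in uniformly random relative order. The probability of the event is therefore at most $\frac{jr}{jr+1}\,p_{j-1}=p_j$. \hfill\IEEEQED

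\section{Upper Bounds on the Minimum Distance}

\subsection{Proof of the bound \eqref{eq:dist}}\label{sec:dfs}
We build a list of the coordinates with a recursive procedure $\Visit(v,A)$. Here $A\subseteq[n]\setminus\{v\}$ is the set of coordinates whose visits are waiting for $v$. If $v$ is already on the list, the procedure does nothing. Otherwise it performs two steps.
\begin{enumerate}
\item If $|A|<t$, choose a recovering set $\cR$ of $v$ that is disjoint from $A$, and call $\Visit(u,A\cup\{v\})$ for each $u\in\cR$ in turn.
\item Append $v$ to the list.
\end{enumerate}
The set $\cR$ exists because fewer than $t$ coordinates cannot meet $t$ disjoint sets. The recursion ends because $|A|$ grows with each nested call and never exceeds $t$. No call nested inside $\Visit(v,A)$ visits $v$, since $v$ belongs to its second argument. Hence no coordinate is appended twice. Starting from the empty list and calling $\Visit(v,\emptyset)$ for $v=1,\dots,n$, we obtain an ordering of $[n]$.

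The calls that append a coordinate make $[n]$ into a rooted forest: $u$ is a child of $v$ if the call that appends $u$ is made in Step~1 for $v$. The depth of a vertex is the value of $|A|$ in the call that appends it. We count every vertex among its own ancestors and descendants. By construction:
\begin{itemize}
\item[(a)] every vertex has at most $r$ children;
\item[(b)] the descendants of $v$ form an interval of the list that ends with $v$;
\item[(c)] every free coordinate has depth $t$, because at any smaller depth Step~1 puts a whole recovering set of $v$ on the list before $v$.
\end{itemize}

Take $w$ from Lemma~\ref{lemma:main}, and let $F$ consist of $w$ and $k-1$ free coordinates that precede it. Fix $i\in\{0,\dots,t\}$. By (a), a vertex of depth $t-i$ has at most $r^i$ descendants of depth $t$. So by (c), the $k$ elements of $F$ have at least $\lceil k/r^i\rceil$ distinct ancestors of depth $t-i$. Only one of these is an ancestor of $w$. Each of the others precedes $w$ by (b), since its interval contains a coordinate before $w$ but does not contain $w$. Summing over the $t+1$ depths, we obtain
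$$
n-d\ge\sum_{i=0}^t\Big(\Big\lceil\frac k{r^i}\Big\rceil-1\Big)=\sum_{i=0}^t\Big\lfloor\frac{k-1}{r^i}\Big\rfloor .
$$
This proves \eqref{eq:dist} and completes the proof of Theorem~A. \hfill\IEEEQED

\vspace*{.05in}
{\em Example:} Consider the binary $(6,3,2,2)$ code from \cite{TBF}, whose parity checks of weight three have supports $135$, $236$, $456$ and $124$. If $\Visit(1,\emptyset)$ chooses $\cR=\{3,5\}$, then $3$ has children $2$ and $6$, and $5$ has the single child $4$. The list is $2,6,3,4,5,1$, and the free coordinates are $2,6,4$. The third of them has $2+1+0$ predecessors, which gives $d\le3$, the true distance.

\subsection{Proof of Proposition B}\label{sec:kf}
As in \cite{KF}, we prefer recovering sets that overlap the coordinates already chosen. Minimal subsets take the place of the arguments about parity checks.

The list is built in phases. Let $L$ be the set of coordinates listed before the current phase. Choose an inclusion-minimal nonempty set $Y\subseteq[n]\setminus L$ such that all recovering sets of all elements of $Y$ lie in $L\cup Y$. Such a set exists because $[n]\setminus L$ has this property.

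Begin the phase by appending any one element of $Y$. As long as the unlisted part $Y'$ of $Y$ is nonempty, minimality gives some $v\in Y'$ with a recovering set $\cR\not\subseteq L\cup Y'$. Then $\cR$ meets $Y\setminus Y'$, so $|\cR\cap Y'|\le r-1$. Append the elements of $\cR\cap Y'$ followed by $v$, and call this segment a {\em block}. A block has length at most $r$ and ends with a coordinate that is not free, so it contains at most $r-1$ free coordinates.

The last two coordinates of a phase (or its only one, if $|Y|=1$) are not free. Indeed, each of them has two disjoint recovering sets in $L\cup Y$ and is followed by at most one element of $L\cup Y$. It follows that a completed phase with $b$ blocks contains at most $(r-1)b$ free coordinates. This is clear for $b=0$. For $b\ge1$ the last block contains at most $r-2$ free coordinates, which makes up for the first element of the phase.

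Take $w$ from Lemma~\ref{lemma:main}, and suppose that $f$ blocks end before $w$. Counting the free coordinates up to and including $w$, we get $k\le(r-1)(f+1)+1$. Hence
$$
f\ge\Big\lceil\frac{k-1}{r-1}\Big\rceil-1=\Big\lfloor\frac{k-2}{r-1}\Big\rfloor .
$$
The coordinate $w$ is preceded by at least $k-1$ free coordinates and at least $f$ others, so $n-d\ge k-1+f$. This is \eqref{eq:kf}. \hfill\IEEEQED

\section{Concluding Remarks}
Lemma~\ref{lemma:main} holds for any family of recovering sets, and Section~\ref{sec:dfs} uses disjointness only to find the set $\cR$ in Step~1. Therefore \eqref{eq:dist} holds under a weaker hypothesis: for every $v$ and every set $A$ of at most $t-1$ other coordinates, some set of size at most $r$ recovers $v$ and avoids $A$. This is the notion of local repair from $t$ erasures introduced in \cite{PHO}.

For $k,r,t\ge2$, the bound \eqref{eq:kf} is at least as strong as \eqref{eq:dist}, because the integer $\sum_{i=1}^t\lfloor(k-1)/r^i\rfloor$ is less than $(k-1)/(r-1)$. On the other hand, it does not improve as $t$ grows. It would be interesting to know which distance bounds can be obtained from Lemma~\ref{lemma:main} by the best choice of the ordering, particularly at high rates.

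\begin{thebibliography}{99}

\bibitem{BK} S.~B. Balaji and P.~V. Kumar, ``Bounds on the rate and minimum distance of codes with availability,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2017; arXiv:1611.00159.

\bibitem{BT} S.~Bhadane and A.~Thangaraj, ``Irregular recovery and unequal locality for locally recoverable codes with availability,'' arXiv:1705.05005, 2017.

\bibitem{CT} Y.~Caro and Z.~Tuza, ``Improved lower bounds on $k$-independence,'' \emph{J. Graph Theory}, vol.~15, 1991.

\bibitem{DMS} K.~Dutta, D.~Mubayi, and C.~R. Subramanian, ``New lower bounds for the independence number of sparse graphs and hypergraphs,'' \emph{SIAM J. Discrete Math.}, vol.~26, 2012; arXiv:1102.4856.

\bibitem{FY} M.~Forbes and S.~Yekhanin, ``On the locality of codeword symbols in non-linear codes,'' \emph{Discrete Math.}, vol.~324, 2014; arXiv:1303.3921.

\bibitem{Gop} P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11, 2012.

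\bibitem{KF} S.~Kruglik and A.~Frolov, ``Bounds and constructions of codes with all-symbol locality and availability,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2017; arXiv:1702.01314.

\bibitem{PHO} L.~Pamies-Juarez, H.~D.~L. Hollmann, and F.~Oggier, ``Locally repairable codes with multiple repair alternatives,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013.

\bibitem{Pap} D.~S. Papailiopoulos and A.~G. Dimakis, ``Locally repairable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, 2014.

\bibitem{Raw} A.~S. Rawat, D.~S. Papailiopoulos, A.~G. Dimakis, and S.~Vishwanath, ``Locality and availability in distributed storage,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014; arXiv:1402.2011.

\bibitem{SAK} B.~Sasidharan, G.~K. Agarwal, and P.~V. Kumar, ``Codes with hierarchical locality,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015; arXiv:1501.06683.

\bibitem{TB} I.~Tamo and A.~Barg, ``Bounds on locally recoverable codes with multiple recovering sets,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014.

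\bibitem{TBF} I.~Tamo, A.~Barg, and A.~Frolov, ``Bounds on the parameters of locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016; arXiv:1506.07196.

\bibitem{Thi} T.~Thiele, ``A lower bound on the independence number of arbitrary hypergraphs,'' \emph{J. Graph Theory}, vol.~30, 1999.

\bibitem{WZ} A.~Wang and Z.~Zhang, ``Repair locality with multiple erasure tolerance,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, 2014.

\end{thebibliography}

\end{document}
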